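\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Tau Neutrino Astronomy in GeV Energies without a Galactic or Hadronic Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Model calculations with two flavors have found that Galactic tau neutrinos outnumber atmospheric ones above a few GeV at the zenith, above 100~GeV at the horizon and above 800~GeV at the nadir. We derive a sufficient condition for this dominance that holds for three flavors, every zenith angle and any density profile of the Earth. The signal is bounded from below by the pion-decay $\gamma$-ray intensity at $2.34$ times the neutrino energy, for any pion spectrum at least as steep as $E^{-2}$. The oscillated background is bounded from above by the unoscillated atmospheric flux times an explicit geometrical factor, for any hadronic cascade, muon decays included. We apply the condition to the central Galactic ridge, assuming that at least half of its measured emission is pionic and allowing ten times the perturbative charm flux. Up to 1~TeV, the ridge then dominates above 4.3~GeV at the zenith, above 56~GeV in the whole upper hemisphere and above 430~GeV in every direction.
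\end{abstract}
\maketitle

\section{Introduction}

Neutrino oscillations are now measured in the full three-flavor framework. We use the normal-ordering best fit of Ref.~\cite{nufit},
\begin{gather}
\Delta m^2_{21}=7.49\cdot10^{-5}\,{\rm eV}^2,\quad
\Delta m^2_{31}=2.513\cdot10^{-3}\,{\rm eV}^2,\nonumber\\
\sin^2\theta_{12}=0.308,\quad \sin^2\theta_{23}=0.470,\nonumber\\
\sin^2\theta_{13}=0.02215,\quad \delta=212^\circ .
\label{par}
\end{gather}
About a third of a Galactic neutrino flux therefore arrives as $\nu_\tau$, while few atmospheric neutrinos have time to become $\nu_\tau$.

Following an idea of Athar~\cite{athar}, Athar, Lee and Lin~\cite{all} used this contrast to show that the galactic-plane $\nu_\tau$ flux exceeds the atmospheric one above 2.3, 6.0 and 800~GeV at zenith angles $\xi=0^\circ$, $60^\circ$ and $180^\circ$. Three flavors were treated for downward neutrinos in Ref.~\cite{three}. The most complete comparison known to us is the two-flavor one of Lee and Lin~\cite{ll}, who added muon decay and the curvature of the Earth. They found about 100~GeV at the horizon and 500~GeV for the average over $-1\le\cos\xi\le-0.4$. The Galactic plane has since been seen in neutrinos above a TeV~\cite{ic}, and its flavor composition is studied there~\cite{bustamante}.

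These crossing energies depend on models. The signal assumes a uniform cosmic-ray density and a chosen gas column. The background depends on the cascade: Ref.~\cite{ll} finds changes of $29$--$46\%$ from nucleon regeneration alone, and of an order of magnitude in the charm component.

In this paper we replace both calculations by inequalities whose inputs are measurable fluxes. The main result is Eq.~(\ref{main}). Its principal ingredient is a bound on the distance at which atmospheric neutrinos are produced, valid for arbitrary primary spectra and hadronic yields. Only the small direct $\nu_\tau$ flux from charm has to be taken from a calculation.

All fluxes are differential in energy and solid angle, and are summed over $\nu$ and $\bar\nu$. We consider $E\le1$~TeV and neglect absorption in the Earth. We also neglect refraction in air, whose phase is below $10^{-4}$.

We first need bounds on flavor change. The Hamiltonian along the path is $H(t)=M^2/2E+V(t)$, where $V$ is diagonal in flavor and otherwise arbitrary. Let $\Pi_\beta$ project on flavor $\beta$. The potential drops out of
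\begin{equation}
\|(1-\Pi_\beta)H|\beta\rangle\|=\sigma_\beta/2E ,
\end{equation}
where $\sigma_\beta^2$ is the variance of $m_i^2$ with weights $|U_{\beta i}|^2$. A standard deviation is at most half the range. Hence $\sigma_\tau/2\le\kappa$, where
\begin{equation}
\kappa=3.2\cdot10^{-3}\ {\rm GeV/km}
\end{equation}
is $\Delta m^2_{31}/4$ rounded upward. Equation~(\ref{par}) also gives $\sigma_e=3.7\cdot10^{-4}$~eV$^2$, so $(\sigma_e/2)^2<0.1\,\kappa^2$.

For a normalized state, the Schr\"odinger equation and the Cauchy--Schwarz inequality give
\begin{equation}
\left|\frac{d|\psi_\beta|^2}{dt}\right|\le\frac{\sigma_\beta}{E}\,|\psi_\beta|\sqrt{1-|\psi_\beta|^2}.
\end{equation}
Thus $\arcsin|\psi_\beta|$ changes at a rate of at most $\sigma_\beta/2E$. This is the argument of Mandelstam and Tamm~\cite{mt}. We apply it with $\beta=\tau$ to an initial $\nu_\mu$, and with $\beta=e$ to an initial $\nu_e$, using $P_{e\tau}\le1-P_{ee}$. After a distance $L$,
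\begin{equation}
P_{\mu\tau}\le\left(\frac{\kappa L}{E}\right)^2,\qquad
P_{e\tau}\le0.1\left(\frac{\kappa L}{E}\right)^2 .
\label{speed}
\end{equation}

Next take a density matrix $W$ whose eigenvalues span an interval of length $v$. The eigenvalues are conserved, and the same variance bound gives $\|(1-\Pi_\tau)W|\tau\rangle\|\le v/2$. Therefore
\begin{equation}
\left|\frac{dW_{\tau\tau}}{dt}\right|
=2\left|{\rm Im}\langle\tau|H(1-\Pi_\tau)W|\tau\rangle\right|\le\frac{v\kappa}{E}.
\label{drift}
\end{equation}
Equations~(\ref{speed}) and (\ref{drift}) hold for antineutrinos as well.

\section{Galactic neutrino flux}

Let $q(E)$ be the spectrum of charged pions produced along the line of sight, normalized as the flux they would have at the Earth if they were stable. Define
\begin{equation}
I_\pi(E)=\int_E^\infty q(E')\,\frac{dE'}{E'} .
\end{equation}
This is the $\pi^0$-decay photon intensity when neutral pions are half as numerous as charged ones. We assume that pions and muons decay without losing energy, and that
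\begin{equation}
E'^2q(E')\ \text{is nonincreasing for } E'\ge E .
\label{steep}
\end{equation}
No power law or charge ratio is assumed. Exact integral relations between photon and neutrino spectra are known~\cite{vissani}. We derive from the same kinematics a bound that needs $I_\pi$ at one energy only.

A decay channel whose neutrino has the distribution $K(x)$ in $x=E/E_\pi$ gives the flux $\int_0^1K(x)\,q(E/x)\,dx/x$. Put $r=m_\mu^2/m_\pi^2=0.5731$. For $\pi\to\mu\nu_\mu$ the kernel $K_D$ equals $1/(1-r)$ for $x<1-r$ and vanishes above. Its flux is
\begin{equation}
D(E)=\frac{1}{1-r}\,I_\pi\!\left(\frac{E}{1-r}\right).
\end{equation}

The muon carries a fraction $z$ of the pion energy, uniform on $[r,1]$. Its two helicity states have probabilities~\cite{lipari}
\begin{equation}
p_+=\frac{z-r}{(1-r)z},\qquad p_-=\frac{r(1-z)}{(1-r)z}.
\end{equation}
Their decay spectra in $y=E/E_\mu$ are
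\begin{align}
n_\mu^+&=2(1-y)^2(1+2y), & n_\mu^-&=\tfrac43(1-y^3),\nonumber\\
n_e^+&=12y(1-y)^2, & n_e^-&=4(1-y)^3 .
\end{align}
The kernels for muon-decay neutrinos of flavor $\alpha=\mu,e$ are then
\begin{equation}
K_\alpha(x)=\sum_\pm\int_{\max(r,x)}^1\frac{p_\pm(z)\,n_\alpha^\pm(x/z)}{(1-r)z}\,dz ,
\end{equation}
and we call their fluxes $N_\alpha(E)$.

The averages of $zp_+$ and $zp_-$ are $1/2$ and $r/2$. The mean values of $y$ for the helicities $(+,-)$ are $(0.3,0.4)$ for $\nu_\mu$ and $(0.4,0.2)$ for $\nu_e$. Hence $\int xK_\alpha\,dx=k_\alpha\int xK_D\,dx$, with
\begin{equation}
k_\mu=\frac{3+4r}{10(1-r)}=1.240,\quad
k_e=\frac{2+r}{5(1-r)}=1.205 .
\end{equation}

We now show that
\begin{equation}
N_\alpha(E)\ge k_\alpha D(E).
\label{ND}
\end{equation}
The pion is spinless, so every decay neutrino is isotropic in its rest frame. Each $K_\alpha$ is therefore a mixture of flat distributions starting at $x=0$, and is nonincreasing. The averages of $p_-/z$ and $p_+/z$ are
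\begin{equation}
\frac{1-r+r\ln r}{(1-r)^2}=0.592,\quad
\frac{-\ln r}{1-r}-0.592=0.712 .
\end{equation}
They give $K_\mu(0)=2.21$ and $K_e(0)=2.37$, which are smaller than $k_\mu/(1-r)=2.90$ and $k_e/(1-r)=2.82$.

It follows that $G=K_\alpha-k_\alpha K_D$ is negative for $x<1-r$ and nonnegative above, while $\int xG\,dx=0$. By Eq.~(\ref{steep}), $u(x)=(E/x)^2q(E/x)$ is nondecreasing. Thus
\begin{equation}
N_\alpha-k_\alpha D=\frac1{E^2}\int_0^1xG(x)\,[u(x)-u(1-r)]\,dx
\end{equation}
has a nonnegative integrand, which proves Eq.~(\ref{ND}).

A neutrino born with flavor $\alpha$ reaches the Earth as a mixture of mass states with weights $|U_{\alpha i}|^2$. From Eq.~(\ref{par}),
\begin{align}
|U_{ei}|^2&=(0.677,\,0.301,\,0.022),\nonumber\\
|U_{\mu i}|^2&=(0.112,\,0.428,\,0.460).
\end{align}
The $\nu_\tau$ probability on arrival is $0.378$ for $\alpha=\mu$ and $0.236$ for $\alpha=e$. The corresponding ranges $v$ are $0.347$ and $0.655$.

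The neutrino then crosses a chord $L_\oplus=2R\max(0,-\cos\xi)$ of the Earth, where $R=6371$~km. By Eq.~(\ref{drift}) each probability falls by at most $v\epsilon$, with $\epsilon=\kappa L_\oplus/E$. Both lower bounds stay positive for $\epsilon<0.35$. We multiply them by $D+N_\mu\ge(1+k_\mu)D$ and $N_e\ge k_eD$, and add. The Galactic $\nu_\tau$ flux obeys
\begin{equation}
S(E)\ge\frac{w}{1-r}\,I_\pi\!\left(\frac{E}{1-r}\right),\quad w=1.13-1.57\,\epsilon .
\label{signal}
\end{equation}
Kaons and charm can only increase $S$. For pions alone, with $q\propto E^{-2}$ and $\epsilon=0$, Eq.~(\ref{signal}) is an equality up to rounding, so the constant cannot be raised.

\section{Atmospheric neutrino flux}

By Eq.~(\ref{speed}), the oscillated background is controlled by the mean square distance to the production point. Its distribution has been calculated in particular cascade models~\cite{gs,ll}. Here we bound it for all of them at once.

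We use the usual collinear approximation, with nuclei treated as independent nucleons. Let $s\ge0$ be the distance in air, measured backward along the ray from where it meets the ground. The baseline is $L_\oplus+s$. Let $\rho(s)$ be the air density and $X(s)=\int_s^\infty\rho\,ds'$ the slant depth. We make three assumptions.

(i) Hadrons have no continuous energy loss, and their interaction lengths are at least $\lambda$. The primary spectrum, the energy dependence of the cross sections, the yields and the lifetimes are arbitrary.

(ii) The density $\rho(s)$ is nonincreasing. We choose a positive, integrable, log-concave function $g(s)$ such that $\rho/g$ is nonincreasing.

(iii) Muons come from hadron decays and keep their helicity. They lose energy continuously at a nondecreasing rate $a(E_\mu)$ per unit depth. Their production spectrum $Q(E_\mu,s)$ obeys, for each helicity and for $E_\mu\ge E$,
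\begin{equation}
-\,\partial\ln Q/\partial E_\mu\le1/[\lambda\,a(E_\mu)] .
\label{mucond}
\end{equation}

We take $\lambda=60$~g/cm$^2$. This corresponds to 400~mb, a cross section that nucleons on air reach only near a PeV, and we ignore primaries beyond that energy. With $a\simeq2.5$~MeV\,cm$^2$/g, Eq.~(\ref{mucond}) allows local spectral indices up to $E_\mu/(0.15~{\rm GeV})$, so it is a very weak condition.

The height along the ray is
\begin{equation}
h(s)=\sqrt{R^2+s^2+2Rs|\cos\xi|}-R ,
\end{equation}
which is increasing and convex. Thus $g=e^{-h/h_1}$ satisfies (ii) in any atmosphere whose density scale height nowhere exceeds $h_1$. The air need not be isothermal.

Let $j(s)$ be the production rate per unit length of neutrinos of a given energy and flavor. We claim that
\begin{equation}
\frac{j(s)}{f_0(s)}\ \text{is nonincreasing},\qquad f_0=g\,e^{-X/\lambda}.
\label{order}
\end{equation}
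To prove this, call a nonnegative function $f$ \emph{deep} if $f/f_0$ is nonincreasing. Sums and integrals of deep functions with nonnegative weights are deep. We follow the cascade one generation at a time.

A primary with interaction length $\lambda_p\ge\lambda$ interacts at a rate proportional to $\rho\,e^{-X/\lambda_p}$. The ratio of this to $f_0$ is $(\rho/g)\exp[X(1/\lambda-1/\lambda_p)]$. Since $X$ decreases with $s$, the rate is deep.

Now let a hadron of fixed species and energy be produced at a deep rate $f$. Let its interaction length be $\lambda_h$ and its decay length $d$. Put $Y(s,t)=\int_s^{s+t}\rho\,ds'$, which is nonincreasing in $s$ at fixed $t$. The hadron flux is
\begin{equation}
F(s)=\int_0^\infty f(s+t)\,e^{-t/d}\,e^{-Y/\lambda_h}\,dt .
\end{equation}
Since $Y=X(s)-X(s+t)$,
\begin{align}
\frac{F(s)}{f_0(s)}=\int_0^\infty &dt\;e^{-t/d}\,\frac{f(s+t)}{f_0(s+t)}\,\frac{g(s+t)}{g(s)}\nonumber\\
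&\times\exp\!\left[Y\left(\frac1\lambda-\frac1{\lambda_h}\right)\right].
\label{step}
\end{align}
At fixed $t$ every factor is nonincreasing in $s$. For the ratio of the $g$'s this is log-concavity. So $F$ is deep, and so are the decay rate $F/d$ and the interaction rate $\rho F/\lambda_h$.

Daughters are produced at nonnegative linear combinations of these rates. By induction and summation over generations, every product of a hadronic interaction or decay has a deep production rate. This covers the neutrinos from hadron decay, and the muon source $Q(E_\mu,\cdot)$ at each energy and helicity.

It remains to treat muon decay. A muon of energy $E_\mu$ had the energy $E'(Y)$ a depth $Y$ earlier, where $dE'/dY=a(E')$ and $E'(0)=E_\mu$. The muon flux satisfies
\begin{align}
\frac{F_\mu(E_\mu,s)}{f_0(s)}=\int_0^\infty &dt\,
\left[\frac{Q(E',s+t)}{f_0(s+t)}\,e^{Y/\lambda}\right]\frac{g(s+t)}{g(s)}\nonumber\\
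&\times\frac{a(E')}{a(E_\mu)}\,\Sigma(s,t).
\end{align}
Here $a(E')/a(E_\mu)$ is the Jacobian of the energy loss. The survival probability is
\begin{equation}
\Sigma=\exp\left[-\int_0^t\frac{dt'}{d_\mu\big(E'(Y(s,t'))\big)}\right],
\end{equation}
where the decay length $d_\mu$ grows with energy.

Consider the square bracket as a function of $Y$ and $s+t$. It is nondecreasing in $Y$ by Eq.~(\ref{mucond}), and nonincreasing in $s+t$ because $Q$ is deep. It is therefore nonincreasing in $s$. The Jacobian and $\Sigma$ grow with the depths traversed, so they too are nonincreasing in $s$. Hence $F_\mu$ is deep. Folding $F_\mu/d_\mu$ with the decay spectra preserves this property, which completes the proof of Eq.~(\ref{order}).

Under the weight $f_0$, the nonincreasing function $j/f_0$ and the increasing function $(L_\oplus+s)^2$ have nonpositive covariance. At every energy and for each flavor, therefore,
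\begin{equation}
\frac{\int(L_\oplus+s)^2j\,ds}{\int j\,ds}\le
\frac{\int(L_\oplus+s)^2f_0\,ds}{\int f_0\,ds}\equiv\bar L^2 .
\label{Lbar}
\end{equation}
Together with Eq.~(\ref{speed}), this bounds the atmospheric $\nu_\tau$ flux:
\begin{equation}
B(E)\le\left(\frac{\kappa\bar L}{E}\right)^2(\phi_\mu+0.1\,\phi_e)+\phi_c .
\label{back}
\end{equation}
Here $\phi_\mu$ and $\phi_e$ are the unoscillated fluxes. The directly produced $\nu_\tau$ flux $\phi_c$ comes mainly from $D_s$ decays~\cite{pr,br}.

To evaluate $\bar L$ we take the atmosphere of Ref.~\cite{all}, $\rho=(X_0/h_0)e^{-h/h_0}$ with $X_0=1030$~g/cm$^2$ and $h_0=6.4$~km, and choose $g=\rho$. The weight $f_0$ is then the distribution of a first interaction. The probability that it lies beyond $s$ is $1-e^{-X(s)/\lambda}$, apart from a normalization within $10^{-7}$ of unity.

Choose a height $h_*$ and put
\begin{gather}
T=\sqrt{R^2\cos^2\xi+2Rh_*+h_*^2},\nonumber\\
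s_*=T-R|\cos\xi|,\quad c_*=\frac{T}{R+h_*},\quad \ell=\frac{h_0}{c_*}.
\end{gather}
Convexity gives $h(s)\ge h_*+c_*(s-s_*)$. Integrating the density, we find $X(s)/\lambda\le e^{-(s-s_0)/\ell}$, where
\begin{equation}
s_0=s_*+\ell\left[\ln\frac{X_0}{\lambda c_*}-\frac{h_*}{h_0}\right].
\end{equation}
The tail of $s$ is thus bounded by that of a Gumbel distribution with location $s_0$ and scale $\ell$. Its mean and variance give
\begin{equation}
\bar L^2\le(L_\oplus+s_0+\gamma_E\ell)^2+\frac{\pi^2\ell^2}{6},
\label{closed}
\end{equation}
with $\gamma_E=0.5772$. This one formula covers all zenith angles. Table~\ref{tab} lists its values for $h_*=35$~km.

Equation~(\ref{back}) is close to the best possible under our assumptions. Equation~(\ref{Lbar}) is an equality when $g=\rho$ and all neutrinos are produced at a first interaction of mean free path $\lambda$.

To test Eq.~(\ref{speed}), shift $M^2$ by a constant so that $\|M^2/2E\|\le\kappa/E$. In the interaction picture of the standard matter potential, the $\tau\mu$ element of the Hamiltonian is unchanged. Two iterations of the integral equation for the evolution operator give
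\begin{equation}
\sqrt{P_{\mu\tau}}\ge\frac{|M^2_{\tau\mu}|L}{2E}-\frac12\left(\frac{\kappa L}{E}\right)^2 .
\end{equation}
Since $|M^2_{\tau\mu}|/2\ge0.95\,\kappa$, we have $P_{\mu\tau}\ge0.81\,(\kappa L/E)^2$ whenever $\kappa L/E\le0.1$, for any density profile.

\section{The comparison}

Combining Eqs.~(\ref{signal}) and (\ref{back}) gives our main result. \emph{Assume Eq.~(\ref{steep}), conditions (i)--(iii) and $\epsilon<0.35$. For any zenith angle and any density profile of the Earth, the Galactic $\nu_\tau$ flux exceeds the atmospheric one at energy $E$ if}
\begin{equation}
\frac{w}{1-r}\,I_\pi\!\left(\frac{E}{1-r}\right)>
\left(\frac{\kappa\bar L}{E}\right)^2(\phi_\mu+0.1\,\phi_e)+\phi_c .
\label{main}
\end{equation}
The gas column, the cosmic-ray spectra, the $K/\pi$ ratio and the regeneration moments do not appear. The condition can be applied to any region of the sky.

We now insert numbers, with energies in GeV and fluxes in GeV$^{-1}$cm$^{-2}$s$^{-1}$sr$^{-1}$. This requires three empirical inputs.

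The first is the $\gamma$-ray intensity. For the central ridge, $|l|<0.8^\circ$ and $|b|<0.3^\circ$, Gaggero \emph{et al.}~\cite{gaggero} fit the diffuse Fermi-LAT and H.E.S.S. data between 10~GeV and 10~TeV by
\begin{equation}
I_\gamma=8.96\cdot10^{-12}\,(E_\gamma/10^3)^{-2.49},
\end{equation}
with errors of $15\%$ in normalization and $0.09$ in index. They find pion decay to be the dominant component. We assume Eq.~(\ref{steep}) and $I_\pi\ge I_\gamma/2$, which leaves half of the signal for leptonic emission, $\eta$ decays and deviations from the isospin ratio. For $\epsilon\le0.11$ we have $w\ge0.95$, and
\begin{equation}
E^3S\ge3.5\cdot10^{-5}E^{0.51}\qquad(E\ge4.3).
\label{ridge}
\end{equation}

The second input is the conventional atmospheric flux. We adopt the envelope
\begin{equation}
E^3(\phi_\mu+0.1\,\phi_e)\le C=
\begin{cases}0.07,&|\cos\xi|\ge0.5,\\ 0.15,&|\cos\xi|<0.5,\end{cases}
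\end{equation}
chosen to lie above the standard tables~\cite{honda,fluka}. Only the total flux enters, and it is accessible to measurement~\cite{sk}.

The third input is charm. The next-to-leading-order result of Ref.~\cite{pr} has $E^3\phi_c\sim10^{-5}$ at 1~TeV, and we represent it by the envelope $5\cdot10^{-7}E^{1/2}$. To allow for the spread among models reported in Ref.~\cite{ll}, we raise this tenfold:
\begin{equation}
E^3\phi_c\le5\cdot10^{-6}E^{1/2}.
\end{equation}

With these inputs,
\begin{equation}
\frac BS\le\frac17+\frac67\left(\frac{E_*}{E}\right)^{2.51},\quad
E_*^{2.51}=\frac{C(\kappa\bar L)^2}{3.0\cdot10^{-5}} .
\label{ratio}
\end{equation}
The ridge dominates for $E>\max(E_*,4.3)$.

\begin{table}[t]
\caption{Energies in GeV above which Galactic $\nu_\tau$ dominate. ``Ridge'' is $E_*$ of Eq.~(\ref{ratio}); the starred entry is set by the lower end of the $\gamma$-ray fit, the formula giving 2.8. ``Plane'' uses Eq.~(\ref{back}) with the signal of Ref.~\cite{all} and the unraised charm envelope. ``Earlier'' gives the two-flavor model results for that signal.}
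\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\xi$ & $\bar L$ (km) & $C$ & Ridge & Plane & Earlier\\
\hline
$0^\circ$ & 23.4 & 0.07 & $4.3^*$ & 5.2 & 2.3~\cite{all}\\
$60^\circ$ & 54.6 & 0.07 & 5.5 & 11 & 6.0~\cite{all}\\
$80^\circ$ & 177 & 0.15 & 19 & 41 & \\
$90^\circ$ & 686 & 0.15 & 56 & 130 & 100~\cite{ll}\\
$100^\circ$ & 2385 & 0.15 & 151 & 380 & \\
$120^\circ$ & 6423 & 0.07 & 245 & 630 & \\
$180^\circ$ & 12764 & 0.07 & 423 & $>10^3$ & 800~\cite{all}\\
\end{tabular}
\end{ruledtabular}
\end{table}

At fixed $s$ the depth $X(s)$ decreases with $|\cos\xi|$. Each downward entry of Table~\ref{tab} therefore holds at all smaller zenith angles. For upward directions the same fact gives $\bar L\le7060$~km for $|\cos\xi|<0.5$, and $\bar L\le12800$~km otherwise. Hence $E_*<430$~GeV in every direction.

The value of $w$ used in Eq.~(\ref{ridge}) is consistent with these thresholds. For $E\ge E_*$ we have $\epsilon^2\le(\kappa\bar L/E_*)^2=3.0\cdot10^{-5}E_*^{0.51}/C<0.01$.

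The thresholds at the horizon and the nadir are about half the earlier ones. Even the worst direction lies below the 500~GeV that Ref.~\cite{ll} obtained for the upward average. For $\xi\le60^\circ$ and $E\ge10$~GeV, Eq.~(\ref{ratio}) gives $B/S\le0.34$. The dependence on the signal normalization is mild: scaling it by $f$, with $1/7<f\le1$, multiplies $E_*$ by $[6/(7f-1)]^{0.40}$. This factor is 1.08 for $f=0.85$ and 1.42 for $f=1/2$.

The lower thresholds are due to the measured brightness of the ridge, which Eq.~(\ref{signal}) converts into a minimum neutrino flux. To isolate the cost of using bounds, the column ``Plane'' keeps the signal of Ref.~\cite{all}, $E^3S=8.7\cdot10^{-6}E^{0.36}$. In the downward directions its entries exceed the earlier model values by factors of 1.3 to 2.3. In exchange they hold for three flavors and for every cascade that satisfies (i)--(iii) and the flux envelopes. In particular, that signal dominates above 11~GeV throughout $\xi\le60^\circ$.

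\section{Conclusions}

The dominance of Galactic tau neutrinos at GeV to TeV energies does not rest on the two-flavor approximation, on a model of the Galaxy, or on a model of pion and kaon production in air. It follows from Eq.~(\ref{main}), which compares a $\gamma$-ray intensity with the unoscillated atmospheric flux and a small charm term. For the central ridge it holds above 5.5~GeV within $60^\circ$ of the zenith, above 56~GeV for all downward directions, and above 430~GeV everywhere.

The inequalities are proved under the stated assumptions. The numerical thresholds also depend on the exponential atmosphere and on the three empirical inputs. Of these, the pionic share of the $\gamma$ rays and the charm envelope are not direct measurements.

The bound (\ref{order}) on production distances does not refer to the tau flavor. It can be used wherever the production height enters an analysis of atmospheric oscillations.

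Dominance of the flux does not imply that a detection is near. A rough estimate with a cross section of $0.5\cdot10^{-38}E$~cm$^2$ per nucleon gives, for the flux (\ref{ridge}), about two events above 10~GeV per megaton, year and steradian. The central ridge covers only $3\cdot10^{-4}$~sr. A real search would use a much wider part of the plane, with $I_\pi$ in Eq.~(\ref{main}) averaged over that region and over the angular response. It would also have to reject $\nu_e$, $\nu_\mu$ and neutral-current events, a problem we have not addressed.

\end{document}
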